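\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[textwidth=160mm,textheight=238mm,centering]{geometry}
\usepackage{amssymb}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gp}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[A first moment proof of the dimension formula]{A first moment proof of the dimension formula for harmonic measures in invariant random graphs}
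\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakamoto proved that harmonic measures on percolation clusters in hyperbolic groups, and on Delaunay graphs in rank one symmetric spaces, are exact dimensional with dimension given by the entropy divided by the speed. We give a short proof in which each of the two bounds on the local dimension comes from a single first moment estimate. No conditioned walks, density theorems or ergodic theory on the boundary are used, and the growth hypothesis on the point process is removed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Consider a random walk on a Gromov hyperbolic space $X$ with entropy $h$ and speed $l>0$. If its steps are sublinear, it converges to the boundary $\partial X$, and the law $\nu$ of the limit is its \textit{harmonic measure}. Write $B_\rho(\xi,r)$ for the balls of the visual quasi-metric $\rho$ on $\partial X$ (definitions are in Section~2). We call $\nu$ \textit{exact dimensional with dimension $h/l$} if
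\begin{equation}\label{formula}
\lim_{r\to0}\frac{\log\nu(B_\rho(\xi,r))}{\log r}=\frac hl
\quad\text{for $\nu$-almost every $\xi\in\partial X$.}
\end{equation}
This implies the \textit{dimension formula} $\dim\nu=h/l$ for the Hausdorff dimension of $\nu$.

Results of this form were obtained for trees and free groups by Kaimanovich \cite{Kai98} and Ledrappier \cite{Led01}, for finitely supported symmetric walks on hyperbolic groups by Blach\`ere, Ha\"issinsky and Mathieu \cite{BHM11}, and for walks with finite first moment by Tanaka \cite{Tan19}, following work of Le Prince \cite{LeP07,LeP08}. Sakamoto \cite{Sak24} extended \eqref{formula} to walks in invariant random graphs. The purpose of this paper is to give a simpler proof of his theorems, which we now state.

\subsection{Invariant percolations}
Fix a Cayley graph of a nonelementary hyperbolic group $\Gamma$, and measure speed in its word metric. Let $\mu$ be a $\Gamma$-invariant bond percolation on this graph. Denote by $C_\omega(1)$ the cluster of the identity in the configuration $\omega$, and by $\Omega_1$ the event that it is infinite. We assume $\mu(\Omega_1)>0$. The infinite clusters are \textit{indistinguishable} if $\mu(A\mid\Omega_1)\in\{0,1\}$ for every Borel set $A\subset\Omega_1$ such that $g^{-1}\omega\in A$ whenever $\omega\in A$ and $g\in C_\omega(1)$.

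\begin{theorem}[Theorems 1.1 and 1.2 in \cite{Sak24}]\label{mainperc}
Suppose that $\mu$ is ergodic, that its infinite clusters are indistinguishable, and that the simple random walk on $C_\omega(1)$ from $1$ has positive speed for $\mu$-almost every $\omega\in\Omega_1$. Then the entropy $h$ and the speed $l$ are positive constants, and for $\mu$-almost every $\omega\in\Omega_1$ the harmonic measure $\nu_\omega$ is exact dimensional with dimension $h/l$. This holds in particular for every supercritical Bernoulli percolation.
\end{theorem}

The corresponding result for uniformly elliptic conductances is Corollary~\ref{elliptic}.

\subsection{Invariant Voronoi tessellations}
Let $G$ be a noncompact, unimodular, locally compact second-countable group with a compact subgroup $K$. Suppose that $X=G/K$, with base point $o=K$, carries a proper geodesic $G$-invariant hyperbolic metric $d_X$. For a locally finite set $\omega\subset X$, the \textit{Voronoi cell} of $x\in\omega$ is $C_x=\{y\in X\colon d_X(y,x)=d_X(y,\omega)\}$. The \textit{Delaunay graph} $\mathcal G_\omega$ has vertex set $\omega$, with $x\sim y$ when $x\ne y$ and $C_x\cap C_y\neq\varnothing$.

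\begin{theorem}\label{mainpp}
Let $\mu$ be an ergodic $G$-invariant point process on $X$ with finite positive intensity, whose Palm measure $\mu_o$ satisfies
\begin{equation}\label{moments}
\E_{\mu_o}[\deg(o)\log\deg(o)]<\infty,\qquad
\E_{\mu_o}\Bigl[\,\sum_{x\sim o}d_X(o,x)\Bigr]<\infty.
\end{equation}
Suppose that the simple random walk on $\mathcal G_\omega$ from $o$ has positive speed for $\mu_o$-almost every $\omega$. Then its entropy $h$ and speed $l$ are constants, and for $\mu_o$-almost every $\omega$ the harmonic measure $\nu_\omega$ is exact dimensional with dimension $h/l$.
\end{theorem}

This is proved in Section 6 of \cite{Sak24} under the further hypothesis that the probabilities $\mu_o(\#(\omega\cap B_X(o,n))>\alpha^n)$ are summable for some $\alpha$. Theorems 1.3 and 1.4 of that paper are contained in the following corollary.

\begin{corollary}\label{rankone}
If $X=G/K$ is a rank one Riemannian symmetric space of noncompact type, then Theorem~\ref{mainpp} holds without the assumption of positive speed. Its conclusion holds for the Poisson point process on $\mathbb H^d$, $d\ge2$, at every positive intensity.
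\end{corollary}

\subsection{Outline of the proof}
Let $p_n$ be the law of the position $x_n$ of the walk, and let $\xi$ be its limit. We attach to each point $x$ a shadow $S_n(x)\subset\partial X$, in such a way that $S_n(x_n)$ is roughly the ball of radius $e^{-ln}$ about $\xi$. The task is to compare $\nu(S_n(x_n))$ with $p_n(x_n)=e^{-hn+o(n)}$. We do so by taking the expectation of their ratio, once in each direction: for any set $W_n$,
\[
\E\biggl[\frac{p_n(x_n)}{\nu(S_n(x_n))};\ \xi\in S_n(x_n)\biggr]\le1,
\qquad
\E\biggl[\frac{\nu(S_n(x_n))}{p_n(x_n)};\ x_n\in W_n\biggr]\le\sum_{x\in W_n}\nu(S_n(x)).
\]
The last sum is at most the largest number of these shadows with a common point, and this number is easy to bound. The Borel--Cantelli lemma then gives \eqref{formula}. The argument applies to one environment at a time, and it does not use the Markov property. Invariance serves only to show that $h$ and $l$ exist and that the walk visits a separated set with positive frequency.

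\subsection{Related works}
In \cite{Sak24}, the upper bound follows Le Prince \cite{LeP07} and rests on reverse martingale convergence along the tail filtration. The lower bound follows Tanaka \cite{Tan19}. It uses geodesic tracking and the walk conditioned on its limit to bound $\nu(F\cap B_\rho(\xi,r))$ for a large set $F\subset\partial X$. A further argument is then needed to remove $F$. Tanaka uses either ergodicity of the boundary action, or a Euclidean embedding of the boundary together with the density theorem. Sakamoto introduces equivalence relations on bundles of boundaries, proves that they are ergodic, and shows that the lower bound is invariant under them. The scheme of Le Prince and Tanaka is also followed in \cite{DY20}. Our second estimate bounds the measure of the whole shadow, so no set $F$ appears. The two estimates above replace all of these steps.

Several ideas are borrowed. Counting the positions that are compatible with a given boundary point is the geometric input in \cite{LeP08,Tan19} as well. Restricting to a sequence of good times whose consecutive ratios tend to one occurs in the treatment of acylindrical actions in \cite{Tan19}, and returns to a good set of environments are used in Section~6 of \cite{Sak24}. Controlling a likelihood ratio through its expectation is a standard device of information theory, associated with Barron and with Algoet and Cover (Lemma 1 in \cite{AC88}). Our contribution is the pair of estimates above, which we have not seen used for this problem.

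For Poisson--Delaunay graphs, the inequality $\dim\nu_\omega\le h/l$ is due to Carrasco, Lessa and Paquette \cite{CLP17}. Theorem~\ref{mainperc} has recently been used in \cite{Sak26} to show that the dimension is continuous in the Bernoulli parameter.

\subsection{Organization of the paper}
Section 2 contains definitions and one elementary lemma. Section 3 contains the main argument. In Section 4 we verify its hypotheses for a class of conductance models that includes both percolation clusters and Delaunay graphs. Sections 5 and 6 specialize to these two cases. As in \cite{Sak24}, we quote positivity of the speed and indistinguishability for particular models from the literature. No result of \cite{Sak24} and no earlier estimate on harmonic measures is used.

\section{Preliminaries}

\subsection{Hyperbolic spaces and regular sequences}
Let $(X,d_X)$ be a proper metric space with base point $o$. We write $|x|=d_X(o,x)$, denote closed balls by $B_X(x,r)$, and set $\gp xy=\frac12(|x|+|y|-d_X(x,y))$. We assume throughout that $X$ is $\delta$-\textit{hyperbolic}, so that
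\begin{equation}\label{hyp}
\gp xy\ge\min\{\gp xz,\gp zy\}-\delta
\end{equation}
for all $x,y,z\in X$. The \textit{boundary} $\partial X$ consists of the sequences $(x_n)$ with $\gp{x_n}{x_m}\to\infty$ as $n,m\to\infty$, where $(x_n)$ and $(y_n)$ are identified if $\gp{x_n}{y_n}\to\infty$.

For $u,v\in X\cup\partial X$, let $\gp uv$ be the infimum of $\liminf_n\gp{x_n}{y_n}$ over sequences in $X$ converging to $u$ and $v$. This extension is Borel, it satisfies \eqref{hyp} on $X\cup\partial X$, and $x_n\to\xi\in\partial X$ if and only if $\gp{x_n}\xi\to\infty$ (see Section 5 in \cite{Vai05} for background). We put
\[
\rho(\xi,\eta)=e^{-\gp\xi\eta},\qquad B_\rho(\xi,r)=\{\eta\in\partial X\colon\rho(\xi,\eta)\le r\}.
\]
The other usual extensions of the Gromov product, including the one in \cite{Sak24}, change $\rho$ by a bounded factor. This does not affect \eqref{formula}.

The following lemma is a weak form of Kaimanovich's ray approximation (Section 7 in \cite{Kai00}), and it has a direct proof.

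\begin{lemma}\label{convergence}
If $|x_n|/n\to l>0$ and $d_X(x_n,x_{n+1})/n\to0$, then $x_n$ converges to a point $\xi\in\partial X$, and $\liminf_n\gp{x_n}\xi/n\ge l$.
\end{lemma}

\begin{proof}
Fix $0<a<l$ and an integer $k\ge1$ with $ak\ge\delta$. Since $\gp{x_n}{x_m}\ge|x_n|-d_X(x_n,x_m)$, there is $N$ such that $\gp{x_n}{x_m}\ge an+\delta$ whenever $N\le n\le m\le n+k$. It follows by induction on $m-n$ that $\gp{x_n}{x_m}\ge an$ whenever $N\le n\le m$. Indeed, for $m>n+k$,
\[
\gp{x_n}{x_m}\ge\min\{\gp{x_n}{x_{n+k}},\gp{x_{n+k}}{x_m}\}-\delta\ge\min\{an+\delta,\,a(n+k)\}-\delta=an.
\]
Hence $x_n$ converges to some $\xi\in\partial X$. Applying \eqref{hyp} with middle point $x_m$ and letting $m\to\infty$ gives $\gp{x_n}\xi\ge an-\delta$ for $n\ge N$. Since $a<l$ was arbitrary, the lemma follows.
\end{proof}

We use the terminology of \cite{Kai98}, but we do not require the Markov property.

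\begin{definition}[Regular sequences]
Let $(x_n)_{n\ge0}$ be a random sequence in a countable subset of $X$, and let $p_n(x)=\PP(x_n=x)$. It is \textit{regular}, with \textit{speed} $l$ and \textit{entropy} $h$, if $l$ and $h$ are finite constants and almost surely
\[
\frac{|x_n|}n\to l,\qquad\frac{d_X(x_n,x_{n+1})}n\to0,\qquad-\frac{\log p_n(x_n)}n\to h.
\]
If $l>0$, the law $\nu$ of $\xi=\lim_nx_n$ is its \textit{harmonic measure}.
\end{definition}

\subsection{Hausdorff dimensions of measures}
The dimension $\dim\nu$ is the infimum of the Hausdorff dimensions, with respect to $\rho$, of the sets of full $\nu$-measure. A small power of $\rho$ is comparable to a metric, so the usual Frostman lemma (Section 8.7 in \cite{Hei01}) shows that \eqref{formula} implies $\dim\nu=h/l$. We therefore only need to prove \eqref{formula}.

\section{General Estimates for Dimensions}

\begin{theorem}\label{general}
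Let $(x_n)$ be a regular random sequence in $X$ with speed $l>0$ and entropy $h$. Suppose that there are a set $W\subset X$ and a constant $C>0$ with the following properties:
\begin{itemize}
\item[(a)] $\#(W\cap B_X(y,r))\le Ce^{Cr}$ for all $y\in X$ and $r\ge0$.
\item[(b)] Almost surely, the set $\{n\colon x_n\in W\}$ has a positive asymptotic density.
\end{itemize}
Then the harmonic measure $\nu$ is exact dimensional with dimension $h/l$.
\end{theorem}

When $X$ is a hyperbolic group with a word metric, (a) and (b) hold with $W=X$.

\begin{proof}
Fix $0<\epsilon<l/2$ and define
\[
S_n(x)=\{\eta\in\partial X\colon\gp x\eta\ge(l-\epsilon)n\},\qquad W_n=W\cap B_X(o,(l+\epsilon)n).
\]
By Lemma~\ref{convergence}, almost surely all large $n$ satisfy $\gp{x_n}\xi\ge(l-\epsilon)n+\delta$ and $\epsilon n\ge\delta$. For these $n$, two applications of \eqref{hyp} give
\begin{equation}\label{sandwich}
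\xi\in B_\rho(\xi,e^{-ln})\subset S_n(x_n)\subset B_\rho(\xi,e^{-(l-2\epsilon)n}).
\end{equation}
Let $I(t)=-\log\nu(B_\rho(\xi,e^{-t}))$. This is a nondecreasing function of $t$, and we have to show that $I(t)/t\to h/l$ almost surely.

\smallskip
\noindent\textit{The upper bound.} Since $\xi$ has law $\nu$, we have $\PP(x_n=x,\ \xi\in S_n(x))\le\nu(S_n(x))$ for every $x$. Summing over the possible positions $x$ with $\nu(S_n(x))>0$, we get
\[
\E\biggl[\frac{p_n(x_n)}{\nu(S_n(x_n))};\ \xi\in S_n(x_n)\biggr]
=\sum_xp_n(x)\,\frac{\PP(x_n=x,\ \xi\in S_n(x))}{\nu(S_n(x))}\le1.
\]
By Markov's inequality, the Borel--Cantelli lemma and \eqref{sandwich}, almost surely $\nu(S_n(x_n))\ge n^{-2}p_n(x_n)$ for all large $n$. The last inclusion in \eqref{sandwich} now gives
\begin{equation}\label{upper}
I((l-2\epsilon)n)\le hn+o(n).
\end{equation}

\smallskip
\noindent\textit{The lower bound.} If $x,y\in W_n$ and $S_n(x)$ meets $S_n(y)$, then $\gp xy\ge(l-\epsilon)n-\delta$ by \eqref{hyp}, and so
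\[
d_X(x,y)=|x|+|y|-2\gp xy\le4\epsilon n+2\delta.
\]
By (a), each boundary point therefore lies in $S_n(x)$ for at most $M_n=Ce^{C(4\epsilon n+2\delta)}$ points $x\in W_n$. Hence
\[
\E\biggl[\frac{\nu(S_n(x_n))}{p_n(x_n)};\ x_n\in W_n\biggr]
\le\sum_{x\in W_n}\nu(S_n(x))=\int\sum_{x\in W_n}\one_{S_n(x)}\,d\nu\le M_n.
\]
We apply Markov's inequality and the Borel--Cantelli lemma again, and recall that $|x_n|\le(l+\epsilon)n$ eventually. Almost surely, $\nu(S_n(x_n))\le n^2M_n\,p_n(x_n)$ for all large $n$ with $x_n\in W$. Let $n_1<n_2<\cdots$ be the times at which $x_n\in W$. The first inclusion in \eqref{sandwich} gives
\begin{equation}\label{lower}
I(ln_j)\ge(h-4C\epsilon)n_j-o(n_j).
\end{equation}

By (b), $j/n_j$ has a positive limit, so $n_{j+1}/n_j\to1$. As $I$ is nondecreasing, \eqref{upper} and \eqref{lower} imply that almost surely
\[
\frac{h-4C\epsilon}l\le\liminf_{t\to\infty}\frac{I(t)}t\le\limsup_{t\to\infty}\frac{I(t)}t\le\frac h{l-2\epsilon}.
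\]
Letting $\epsilon\to0$ along a sequence completes the proof.
\end{proof}

\section{Invariant Random Conductance Models}

It remains to check the hypotheses of Theorem~\ref{general}, and we do this for all models at once. In this section $G$ is a unimodular locally compact second-countable group, $K$ is a compact subgroup, $o=K$, and $d_X$ is a proper invariant hyperbolic metric on $X=G/K$. We assume either that $d_X$ is geodesic, or that $X=G$ is a finitely generated group with a word metric. A Borel set or function on a product of $G$-spaces is called \textit{invariant} if it is invariant under the diagonal action.

\subsection{Ergodic theory of random conductance models}
The material of this subsection is standard; see \cite{BS01} for mass transport and \cite{LS99b,AL07} for stationarity and ergodicity. The proofs are short, so we include them.

\begin{definition}[Conductance models]
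An \textit{invariant random conductance model} on $X$ consists of a measure-preserving Borel action of $G$ on a standard probability space $(\Omega,\mu)$, together with a locally finite set $V_\omega\subset X$ and a symmetric function $c_\omega\colon V_\omega^2\to[0,\infty)$ that depend on $\omega$ in a Borel and equivariant way. We require that $c_\omega(x)=\sum_yc_\omega(x,y)$ lie in $(0,\infty)$ for all $x\in V_\omega$, and that $\iota=\E_\mu[\#(V_\omega\cap U)]$ lie in $(0,\infty)$ for a fixed relatively compact open neighborhood $U$ of $o$.

The \textit{clusters} are the components of the graph on $V_\omega$ with edges $\{c_\omega>0\}$. We write $\PP_{\omega,x}$ for the law of the walk from $x$ with transition probabilities $p_\omega(y,z)=c_\omega(y,z)/c_\omega(y)$.
\end{definition}

The \textit{Palm measure} is the probability measure on $\{\omega\colon o\in V_\omega\}$ given by
\[
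\mu_o(A)=\frac1\iota\,\E_\mu\sum_{gK\in V_\omega\cap U}\int_K\one_A(kg^{-1}\omega)\,dk,
\]
where $dk$ is the Haar probability measure on $K$. Thus every invariant function $f\ge0$ satisfies
\begin{equation}\label{palm}
\iota\,\E_{\mu_o}[f(\omega,o)]=\E_\mu\sum_{x\in V_\omega\cap U}f(\omega,x).
\end{equation}

\begin{definition}[Indistinguishability]\label{indist}
The model has \textit{indistinguishable clusters} if $\mu_o(o\in E_\omega)\in\{0,1\}$ for every invariant set $E\subset\Omega\times X$ whose sections $E_\omega$ are unions of clusters.
\end{definition}

\begin{remark}\label{connected}
This holds if $\mu$ is ergodic and there is at most one cluster. Indeed, the invariant event $\{E_\omega\ne\varnothing\}$ is then null or conull for $\mu$, and hence for $\mu_o$ by \eqref{palm}.
\end{remark}

\begin{lemma}[Mass transport]\label{mtp}
Every invariant function $F\ge0$ satisfies
\[
\E_{\mu_o}\sum_{y\in V_\omega}F(\omega,o,y)=\E_{\mu_o}\sum_{y\in V_\omega}F(\omega,y,o).
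\]
\end{lemma}

\begin{proof}
Let $M(A,B)=\E_\mu\sum_{x\in V_\omega\cap A}\sum_{y\in V_\omega\cap B}F(\omega,x,y)$, so that $M(gA,gB)=M(A,B)$. The Haar measure $\kappa\in(0,\infty)$ of $\{g\colon x\in gU\}$ does not depend on $x$. Since Haar measure on $G$ is invariant under inversion,
\begin{equation}\label{exchange}
\kappa M(U,X)=\int_GM(U,gU)\,dg=\int_GM(g^{-1}U,U)\,dg=\kappa M(X,U).
\end{equation}
Now apply \eqref{palm} to both sides.
\end{proof}

\begin{definition}[Path space]
Assume that $D=\E_{\mu_o}[c_\omega(o)]<\infty$. Let $\Pi$ be the set of pairs $(\omega,(x_n)_{n\ge0})$ with all $x_n\in V_\omega$. Following \cite{LS99b}, we equip $\Pi$ with the $\sigma$-algebra of $G$-invariant Borel sets. Let $\lambda$ be the probability measure on this $\sigma$-algebra obtained by sampling $\omega$ from $D^{-1}c_\omega(o)\,d\mu_o(\omega)$ and then $(x_n)$ from $\PP_{\omega,o}$. The \textit{shift} is $T(\omega,(x_n))=(\omega,(x_{n+1}))$.
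\end{definition}

\begin{proposition}\label{ergodic}
The shift preserves $\lambda$. It is ergodic if the clusters are indistinguishable.
\end{proposition}

\begin{proof}
Let $A\subset\Pi$ be measurable, with sections $A_\omega$. The function $f(\omega,x)=\PP_{\omega,x}(A_\omega)$ is invariant. By the Markov property and Lemma~\ref{mtp},
\[
D\lambda(T^{-1}A)=\E_{\mu_o}\sum_yc_\omega(o,y)f(\omega,y)=\E_{\mu_o}\sum_yc_\omega(y,o)f(\omega,o)=D\lambda(A).
\]

Now suppose that $T^{-1}A=A$. Then $f(\omega,x_n)=\PP_{\omega,o}(A_\omega\mid x_0,\dots,x_n)$, which tends to $\one_A$ almost surely by L\'evy's zero-one law. Since $T$ preserves $\lambda$, the integral $\int|f(\omega,x_n)-\one_A|\,d\lambda$ does not depend on $n$, so it vanishes. Thus almost surely $f(\omega,x_n)=\one_A$ for all $n$. The walk reaches each vertex of its cluster with positive probability, so for $\mu_o$-almost every $\omega$ the function $f(\omega,\cdot)$ is identically $0$ or identically $1$ on the cluster of $o$. Let $E_\omega$ be the union of the clusters on which it is identically $1$. Then $A$ agrees almost surely with $\{x_0\in E_\omega\}$, which has probability $0$ or $1$.
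\end{proof}

\subsection{The dimension formula for invariant random conductance models}

\begin{theorem}\label{mainmodel}
Consider an invariant random conductance model with indistinguishable clusters and $D<\infty$, such that $d_X(x_0,x_1)$ and $\log p_\omega(x_0,x_1)$ are $\lambda$-integrable. Then there are constants $l$ and $h$ such that, for $\mu_o$-almost every $\omega$, the walk from $o$ is regular with speed $l$ and entropy $h$. If $l>0$, then for $\mu_o$-almost every $\omega$ its harmonic measure is exact dimensional with dimension $h/l$.
\end{theorem}

\begin{proof}
Regularity follows from the classical subadditivity argument \cite{Der80,BLS99}. Let $\phi_n$ be either $d_X(x_0,x_n)$ or $-\log p^n_\omega(x_0,x_n)$. These functions are invariant and nonnegative, $\phi_1$ is integrable, and $\phi_{m+n}\le\phi_m+\phi_n\circ T^m$. By Proposition~\ref{ergodic} and Kingman's theorem, $\phi_n/n$ converges almost surely to a finite constant. By Birkhoff's theorem, $d_X(x_n,x_{n+1})/n\to0$. Since $c_\omega(o)>0$, these limits hold $\PP_{\omega,o}$-almost surely for $\mu_o$-almost every $\omega$.

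To apply Theorem~\ref{general} to $\PP_{\omega,o}$, we need a set $W$. For a word metric, take $W=X$. For a geodesic metric, take
\[
W_\omega=\{x\in V_\omega\colon V_\omega\cap B_X(x,2s)=\{x\}\}.
\]
As $V_\omega$ is locally finite, we can fix $s>0$ with $\lambda(x_0\in W_\omega)>0$. Then Birkhoff's theorem gives (b). Since $X$ is proper and homogeneous, there is $N$ such that every ball of radius $s+1$ is covered by $N$ balls of radius $s$. Since $X$ is geodesic, induction on $k$ shows that every ball of radius $s+k$ is covered by $N^k$ balls of radius $s$. Each of these contains at most one point of $W_\omega$, which gives (a).
\end{proof}

As a first application we recover the main result of Section 4 in \cite{Sak24}.

\begin{corollary}\label{elliptic}
Give the edges of a Cayley graph of a nonelementary hyperbolic group random conductances in $(\alpha,1/\alpha)$, where $0<\alpha<1$, with an invariant ergodic law. Then $h$ and $l$ are positive constants, and almost surely the harmonic measure is exact dimensional with dimension $h/l$.
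\end{corollary}

\begin{proof}
Theorem~\ref{mainmodel} applies by Remark~\ref{connected}, the functions in its hypothesis being bounded. The network is nonamenable, so $\sup_xp_\omega^n(1,x)$ decays exponentially (Section 6.2 in \cite{LP16}). This gives $h>0$. Since balls grow at most exponentially, it also gives $l>0$ by the Borel--Cantelli lemma.
\end{proof}

\section{Invariant Percolations}

\begin{proof}[Proof of Theorem~\ref{mainperc}]
Take $X=G=\Gamma$ and $U=\{1\}$. Let $V_\omega$ be the union of the infinite clusters, and let $c_\omega$ be the indicator of the open edges. Then $\mu_o=\mu(\,\cdot\mid\Omega_1)$. If $E$ is as in Definition~\ref{indist}, the event $\{1\in E_\omega\}$ is preserved by $\omega\mapsto g^{-1}\omega$ for $g\in C_\omega(1)$, so it has $\mu_o$-measure $0$ or $1$ by hypothesis. Degrees and step lengths are bounded. Hence Theorem~\ref{mainmodel} shows that $h$ and $l$ are constants and that \eqref{formula} holds.

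To see that $h>0$, we use the Varopoulos--Carne bound (Theorem 13.4 in \cite{LP16}) in the usual way. It states that the simple random walk on a connected locally finite graph with graph distance $d'$ satisfies
\[
p^n(x,y)\le2\sqrt{\deg(y)/\deg(x)}\;e^{-d'(x,y)^2/(2n)}.
\]
Distances in $C_\omega(1)$ are at least word distances, so $h\ge l^2/2>0$.

Finally, Bernoulli percolation is ergodic. In the supercritical case its infinite clusters are indistinguishable by Lyons and Schramm \cite{LS99a} (see Proposition 5 in \cite{GL09} for the present formulation). On a nonamenable Cayley graph, the simple random walk on these clusters has positive speed by Benjamini, Lyons and Schramm (Theorem 4.4 in \cite{BLS99}). This proves the last assertion.
\end{proof}

\section{Invariant Point Processes}

\subsection{The dimension formula for Delaunay graphs}

\begin{proof}[Proof of Theorem~\ref{mainpp}]
Take $V_\omega=\omega$ and $c_\omega(x,y)=\one_{\{x\sim y\}}$. For $\omega\neq\varnothing$, the Voronoi cells form a locally finite closed cover of the connected space $X$, so $\mathcal G_\omega$ is connected. Almost surely $\omega$ is not a single point, since $X$ carries no invariant probability measure. Thus all degrees are positive. By \eqref{moments}, $D=\E_{\mu_o}[\deg(o)]$ is finite. By \eqref{palm}, almost surely all points of $\omega\cap U$ have finite degree, and hence so do all points of $\omega$, because countably many translates of $U$ cover $X$.

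After discarding an invariant null set we therefore have a conductance model. Its clusters are indistinguishable by Remark~\ref{connected}. The $\lambda$-integrals of $-\log p_\omega(x_0,x_1)$ and $d_X(x_0,x_1)$ are the two expectations in \eqref{moments}, divided by $D$. Hence Theorem~\ref{mainmodel} applies.
\end{proof}

\subsection{Rank one spaces and Poisson processes}
For positivity of the speed we rely on the following theorem of Paquette.

\begin{theorem}[Corollary 1.10 in \cite{Paq18}]\label{paquette}
Let $\mu$ be an isometry-invariant point process of finite positive intensity on a Riemannian symmetric space of noncompact type. If $\deg(o)$ and $\Vol(C_o)$ have finite $\mu_o$-expectation, then the simple random walk on $\mathcal G_\omega$ almost surely has positive speed in the Riemannian metric.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{rankone}]
The computation \eqref{exchange} also applies to $M(A,B)=\E_\mu\sum_{x\in\omega\cap A}\Vol(C_x\cap B)$. Distinct cells overlap in sets of volume zero, so it gives $\iota\,\E_{\mu_o}[\Vol(C_o)]\le\Vol(U)<\infty$. The group $G$ acts through a subgroup of finite index in the isometry group of $X$. Averaging $\mu$ over the finitely many cosets gives an isometry-invariant process with the same expected degree and cell volume. Theorem~\ref{paquette} gives positive speed for this mixture, and hence for $\mu$. This proves the first assertion.

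The Poisson process on $\mathbb H^d$ is ergodic \cite{AM22}, and its Palm version is obtained by adding the point $o$ (Chapter 9 in \cite{LaP18}). It remains to check \eqref{moments}. Let $R=\sup\{|y|\colon y\in C_o\}$, and let $v(r)$ be the intensity measure of a ball of radius $r$, which is of order $e^{(d-1)r}$ for large $r$. Let $k\ge1$ be an integer. If $R>k$, then the convex set $C_o$ contains a point $y$ with $|y|=k$, and the open ball of radius $k$ about $y$ misses $\omega$. Cover $B_X(o,k)$ by $N^k$ unit balls, with $N$ independent of $k$. On $\{R>k\}$, the open ball of radius $k-1$ about one of their centers misses $\omega$, so
\[
\mu_o(R>k)\le N^ke^{-v(k-1)}.
\]
All neighbors of $o$ lie in $B_X(o,2R)$. Put $Z_k=\#(\omega\cap B_X(o,2k+2))$. On $\{k<R\le k+1\}$, both random variables in \eqref{moments} are at most $(2k+2)Z_k^2$. By the Cauchy--Schwarz inequality, their expectations are at most
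\[
\sum_{k\ge0}(2k+2)\,\E_{\mu_o}[Z_k^4]^{1/2}\,\mu_o(R>k)^{1/2}.
\]
This sum is finite, since $\E_{\mu_o}[Z_k^4]$ grows exponentially and $\mu_o(R>k)$ decays faster than any exponential.
\end{proof}

\end{document}
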